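\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defrmks}[thm]{Definition and Remarks}
\newtheorem{ntn}[thm]{Notation and Remarks}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\ass}{ass}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fp{{\mathfrak{p}}}
\def\fq{{\mathfrak{q}}}
\def\fr{{\mathfrak{r}}}
\def\fA{{\mathfrak{A}}}
\def\fP{{\mathfrak{P}}}
\def\fQ{{\mathfrak{Q}}}
\def\nn{{\mathbb N_0}}
\def\lra{\longrightarrow}

\begin{document}

\title[SEQUENCES OF IDEALS AND TIGHT CLOSURE]{SEQUENCES OF IDEALS, PRIMARY
DECOMPOSITIONS IN A PERFECT CLOSURE, AND TIGHT CLOSURE}
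\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa$ be a proper ideal of a commutative Noetherian ring $R$ of prime
characteristic that has a weak test element. R. Y. Sharp and N. Nossem proved
that, if some ideal of the perfect closure $R^{\infty}$ approximates the
Frobenius powers of $\fa$ and has a primary decomposition, then tight closure
of $\fa$ commutes with localization, and the tight closures of the Frobenius
powers of $\fa$ have linear growth of primary decompositions and only finitely
many associated primes in all.

This paper gives a short proof of their theorem. To an arbitrary sequence of
ideals of $R$ we attach an ideal of $R^{\infty}$, in a way that preserves
finite intersections and carries the Frobenius powers of $\fa$ to their tight
closures. The required primary decomposition is then obtained one component
at a time. The argument also allows some hypotheses to be dropped, both from
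the theorem and from its application to integral extensions of regular rings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}
\label{in}

The aim of this paper is to simplify the proof of the theorem by which
R. Y. Sharp and N. Nossem \cite{SN} connect primary decompositions in a perfect
closure with the localization of tight closure.

We begin with the terminology. The letter $R$ always stands for a commutative
Noetherian ring of prime characteristic $p$, with Frobenius endomorphism $f$.
We write $R^{\circ}$ for the set of elements lying in no minimal prime of $R$,
and $\nn$ for the set of non-negative integers. For an ideal $\fa$, we put
$\fa^{[p^n]} = f^n(\fa)R$, and $\ass \fa$ is the set of associated primes of
$R/\fa$. The {\em tight closure\/} $\fa^*$ of M. Hochster and C. Huneke
\cite{HH90} consists of those $r \in R$ for which some $d \in R^{\circ}$
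satisfies $dr^{p^n} \in \fa^{[p^n]}$ for all $n \gg 0$. Requiring $d = 1$ gives
the {\em $F$-closure\/} $\fa^F$. We say that $R$ has a {\em weak test
element\/} if there are $c \in R^{\circ}$ and $m_0 \in \nn$ such that
$cr^{p^m} \in \fb^{[p^m]}$ for every ideal $\fb$, every $r \in \fb^*$ and every
$m \geq m_0$.

Let $\fa_{\bullet} = (\fa_n)_{n \in \nn}$ be a sequence of ideals of $R$. It is
an {\em $f$-sequence\/} if $f^{-1}(\fa_{n+1}) = \fa_n$ for all $n$, and it is
{\em trapped over $\fa$\/} if
$\fa^{[p^n]} \subseteq \fa_n \subseteq (\fa^{[p^n]})^*$ for all $n$. For a
positive integer $h$, it has {\em $h$-linear growth (of primary
decompositions)\/} if each $\fa_n$ is a finite intersection of primary ideals
$\fq$ that contain $\sqrt{\fq}^{\,h[p^n]} := (\sqrt{\fq}^{\,h})^{[p^n]}$.
Such a decomposition can be made minimal without losing this property, by
merging terms with the same radical and deleting redundant terms. We allow the
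unit ideal, as the empty intersection.

K. E. Smith and I. Swanson \cite{SS} found that linear growth of the Frobenius
powers of $\fa$ forces tight closure of $\fa$ to commute with localization at
one element. M. Katzman's work \cite{Kat} on localization drew attention to the
set $\bigcup_n \ass (\fa^{[p^n]})^*$. Sharp and Nossem brought these themes
together by means of the bijection between $f$-sequences and ideals of the
perfect closure $R^{\infty}$. Their main theorem \cite[Theorem 7.15]{SN}, which
is Theorem \ref{main} below, starts from an $f$-sequence that is trapped over
$\fa$ and whose ideal in $R^{\infty}$ has a primary decomposition. Given a weak
test element, it concludes that tight closure of $\fa$ commutes with every
localization, and that the ideal of $R^{\infty}$ belonging to
$((\fa^{[p^n]})^*)_{n \in \nn}$ has a primary decomposition too; in particular,
Katzman's set is finite. Some hypothesis is needed, because H. Brenner and
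P. Monsky \cite{BM} have since shown that localization can fail. For later work
on linear growth see T. T. Dinh \cite{Dinh}, and for the associated primes of
$f$-sequences see G. Whelan \cite{Whe}.

The longest step in \cite{SN} is the passage to tight closures in
\cite[Theorem 7.13]{SN}. Tight closure does not respect intersections, and so
candidates for the primary components are written down there, and their
intersection is computed with the aid of a second decomposition built from
$F$-closures. A separate analysis of $f$-sequences under localization and
primary decomposition \cite[5.5, 6.1, 6.4]{SN} then carries the result to
$R^{\infty}$.

We replace these steps by one definition. An element $x$ of $R^{\infty}$ can be
viewed as a sequence $(x_n)_{n \gg 0}$ in $R$ with $x_{n+1} = x_n^p$. For {\em
any\/} sequence $\fb_{\bullet}$ of ideals of $R$, set
$$
L(\fb_{\bullet}) = \{x \in R^{\infty} : \mbox{some $d \in R^{\circ}$ satisfies
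$dx_n \in \fb_n$ for all $n \gg 0$}\}.
$$
This operation does respect finite intersections. It turns a sequence of
$\fp$-primary ideals with linear growth into a primary ideal, and it sends
every sequence trapped over $\fa$ to the ideal that records the tight closures
$(\fa^{[p^n]})^*$. So one need only apply $L$ to the given decompositions. The
proof is complete by the end of Theorem \ref{main}; it quotes nothing from
\cite{SN} and uses no theorem about tight closure.

The remainder of the paper records what else the method gives. The trapped
sequence need not be an $f$-sequence, and for the Frobenius powers themselves
no test element is required (Theorem \ref{gen}). The explicit decompositions of
\cite[Theorem 7.13]{SN} follow, without locally stable test elements (Corollary
\ref{expl}). In \S\ref{ap} we reprove the principal application
\cite[Theorem 8.9]{SN}. There, localization and the finiteness of Katzman's set
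turn out to need neither an excellent base ring nor the flatness of its
absolute integral closure.

Several ingredients are due to others. The bijection in \S\ref{pc} comes from
D. A. Jordan \cite{Jor} and \cite[4.3]{SN}, and Lemma \ref{contr} is
\cite[Theorem 7.9]{SN}. The calculation in Lemma \ref{trap} occurs in the proofs
of \cite[7.6, 7.13]{SN}, and Lemma \ref{mult} goes back to
\cite[Proposition 4.14]{HH90}. The localization step is the argument of Smith
and Swanson, as adapted in \cite[Theorem 7.6]{SN}. With $d = 1$, the operation
$L$ is closely related to A. Brosowsky's $p$-stabilization of an $F$-graded
system \cite[\S5]{Bro}. The use of sequences to express tight closure is also
familiar, from ultraproduct methods \cite{AS} and from O. Gabber's construction
of big Cohen--Macaulay algebras. Our contribution is the use of $L$ to transport
primary decompositions.

\section{\sc The perfect closure}
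\label{pc}

This section sets up the description of $R^{\infty}$ that we use. The ring $R$
need not be reduced.

\begin{defrmks}
\label{dict}
The {\em perfect closure\/} $R^{\infty}$ (see M. J. Greenberg \cite{Gre}) is the
direct limit of $R \stackrel{f}{\lra} R \stackrel{f}{\lra} \cdots$. Thus its
elements are the sequences $x = (x_n)_{n \gg 0}$ in $R$ with $x_{n+1} = x_n^p$,
two sequences being identified when they agree for $n \gg 0$, and the ring
operations are termwise. The canonical homomorphisms are
$$
\psi_k : R \lra R^{\infty}, \qquad \psi_k(r) = (r^{p^{n-k}})_{n \geq k}
\qquad (k \in \nn).
$$
We have $\psi_k = \psi_{k+1} \circ f$, and $x = \psi_k(x_k)$ for $k \gg 0$.

\begin{enumerate}
\item An ideal $\fA$ of $R^{\infty}$ is therefore determined by its
contractions $\psi_n^{-1}(\fA)$, and these form an $f$-sequence. Every
$f$-sequence $\fa_{\bullet}$ arises in this way, from the ideal
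$\{x : x_n \in \fa_n \mbox{ for } n \gg 0\}$, because
$r^{p^{n-k}} \in \fa_n$ is equivalent to $r \in \fa_k$. We say that the ideal
and the $f$-sequence {\em correspond}.
\item If $\fp$ is a prime of $R$, then an element $x$ has either all its terms
in $\fp$ or none. Hence $\fp^{\infty} := \{x : x_n \in \fp\}$ is a prime of
$R^{\infty}$, and $\psi_n^{-1}(\fp^{\infty}) = \fp$ for all $n$.
\end{enumerate}
\end{defrmks}

\begin{lem}
\label{contr}
Let $\fA = \fQ_1 \cap \dots \cap \fQ_t$ be a primary decomposition in
$R^{\infty}$, and put $\fp_i = \psi_0^{-1}(\sqrt{\fQ_i})$. There is a positive
integer $h$ with $\psi_0(\fp_i^h) \subseteq \fQ_i$ for all $i$. For any such
$h$, the $f$-sequence corresponding to $\fA$ has $h$-linear growth, and the
associated primes of its terms are among $\fp_1, \dots, \fp_t$.
\end{lem}

\begin{proof}
The integer $h$ exists because each $\fp_i$ is finitely generated. The
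contractions $\psi_n^{-1}(\fQ_i)$ are primary, with intersection
$\psi_n^{-1}(\fA)$. The identity
$\psi_n(r)^{p^n} = \psi_n(r^{p^n}) = \psi_0(r)$ shows that
$\psi_n^{-1}(\fQ_i)$ has radical $\fp_i$ and contains $\fp_i^{h[p^n]}$.
\end{proof}

\section{\sc Primary decompositions from sequences of ideals}
\label{pd}

We now go in the opposite direction, from $R$ to $R^{\infty}$. It costs nothing
to replace $R^{\circ}$ by an arbitrary multiplicatively closed subset.

\begin{defi}
\label{L}
For a multiplicatively closed subset $W$ of $R$ and a sequence $\fb_{\bullet}$
of ideals of $R$, put
$$
L_W(\fb_{\bullet}) = \{x \in R^{\infty} : \mbox{some $d \in W$ satisfies
$dx_n \in \fb_n$ for all $n \gg 0$}\}.
$$
Since finitely many multipliers $d$ can be replaced by their product, this is
an ideal, and {\em $L_W$ commutes with finite termwise intersections}. We write
$L$ for $L_{R^{\circ}}$.

For an ideal $\fa$ of $R$, set $\fa^{\sharp} = L((\fa^{[p^n]})_{n \in \nn})$.
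As $\fa^{[p^n]} = (\fa^{[p^k]})^{[p^{n-k}]}$, the definition of tight closure
says exactly that
\begin{equation}
\label{sharp}
\psi_k^{-1}(\fa^{\sharp}) = (\fa^{[p^k]})^* \quad \mbox{for all } k \in \nn.
\end{equation}
So $((\fa^{[p^n]})^*)_{n \in \nn}$ is an $f$-sequence, and $\fa^{\sharp}$ is the
corresponding ideal.
\end{defi}

\begin{lem}
\label{trap}
If $R$ has a weak test element and $\fa_{\bullet}$ is trapped over $\fa$, then
$L(\fa_{\bullet}) = \fa^{\sharp}$.
\end{lem}

\begin{proof}
Clearly $\fa^{\sharp} \subseteq L(\fa_{\bullet})$. Let $c$ and $m_0$ be as in the
definition of a weak test element. If $d \in R^{\circ}$ and
$dx_n \in \fa_n \subseteq (\fa^{[p^n]})^*$ for all $n \gg 0$, then
$$
(cd^{p^{m_0}})\,x_{n+m_0} = c(dx_n)^{p^{m_0}} \in \fa^{[p^{n+m_0}]}
\quad \mbox{for all } n \gg 0,
$$
and so $x \in \fa^{\sharp}$.
\end{proof}

The following proposition is the key to our proof.

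\begin{prop}
\label{key}
Suppose that $\fb_{\bullet}$ has $h$-linear growth and that
$\bigcup_n \ass \fb_n$ is a finite set $\{\fp_1, \dots, \fp_t\}$. Then, for
every $W$, the ideal $L_W(\fb_{\bullet})$ has a primary decomposition. The
corresponding $f$-sequence has $h$-linear growth, and the associated primes of
its terms are among $\fp_1, \dots, \fp_t$.
\end{prop}

\begin{proof}
Write $\fb_n = \fq_{1,n} \cap \dots \cap \fq_{t,n}$, where $\fq_{i,n}$ contains
$\fp_i^{h[p^n]}$ and is either $\fp_i$-primary or equal to $R$. Then
$$
L_W(\fb_{\bullet}) = \fQ_1 \cap \dots \cap \fQ_t, \quad \mbox{where }
\fQ_i = L_W(\fq_{i,\bullet}).
$$
From $\fp_i^{h[p^n]} \subseteq \fq_{i,n}$ we get
$\psi_0(\fp_i^h) \subseteq \fQ_i$. Every element of $\fp_i^{\infty}$ has the form
$\psi_k(r)$ with $r \in \fp_i$, and $\psi_k(r)^{hp^k} = \psi_0(r^h)$. Hence
$\fp_i^{\infty} \subseteq \sqrt{\fQ_i}$.

Next let $xy \in \fQ_i$ with $y \notin \fp_i^{\infty}$. There is $d \in W$ with
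$dx_ny_n \in \fq_{i,n}$ for $n \gg 0$. Since $y_n \notin \fp_i$, we may cancel
$y_n$, and so $x \in \fQ_i$.

Thus each $\fQ_i$ is either $\fp_i^{\infty}$-primary or the unit ideal. Discard
those of the second kind, and apply Lemma \ref{contr}.
\end{proof}

\section{\sc Linear growth and tight closure}
\label{lg}

For the statements about localization we need the standard fact that the
multiplier in a tight closure relation can be chosen in $R^{\circ}$.

\begin{lem}
\label{mult}
Let $S$ be a multiplicatively closed subset of $R$, let $\fb$ be an ideal, and
let $r \in R$. Then $r/1 \in (\fb S^{-1}R)^*$ if and only if some
$d \in R^{\circ}$ satisfies $dr^{p^n}/1 \in \fb^{[p^n]}S^{-1}R$ for all
$n \gg 0$. In particular, $\fb^*S^{-1}R \subseteq (\fb S^{-1}R)^*$.
\end{lem}

\begin{proof}
The minimal primes of $S^{-1}R$ come from the minimal primes of $R$ that miss
$S$. So $R^{\circ}$ maps into $(S^{-1}R)^{\circ}$, which gives `if'.

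Conversely, let $r/1 \in (\fb S^{-1}R)^*$, and let $J$ be the ideal of all
$d \in R$ with $dr^{p^n}/1 \in \fb^{[p^n]}S^{-1}R$ for $n \gg 0$. By hypothesis,
$J$ lies in no minimal prime that misses $S$. If a minimal prime $\fp$ contains
some $s \in S$, then $s$ is nilpotent in $R_{\fp}$. Hence a power of $s$ kills
an element outside $\fp$, and that element belongs to $J$. By prime avoidance,
$J$ meets $R^{\circ}$.
\end{proof}

\begin{thm}
\label{gen}
Let $\fa$ be a proper ideal of $R$, let $\fa_{\bullet}$ be any sequence of
ideals that is trapped over $\fa$ and has $h$-linear growth, and put
$X = \bigcup_n \ass \fa_n$. Assume either that $R$ has a weak test element or
that $\fa_n = \fa^{[p^n]}$ for all $n$. Then
\begin{enumerate}
\item $\fa^*R_u = (\fa R_u)^*$ for each $u \in R$.
\end{enumerate}
If $X$ is finite, then also
\begin{enumerate}
\setcounter{enumi}{1}
\item $\fa^*S^{-1}R = (\fa S^{-1}R)^*$ for each multiplicatively closed
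$S \subseteq R$;
\item $\fa^{\sharp}$ has a primary decomposition, the sequence
$((\fa^{[p^n]})^*)_{n \in \nn}$ has $h$-linear growth, and
$\bigcup_n \ass (\fa^{[p^n]})^* \subseteq X$.
\end{enumerate}
\end{thm}

\begin{note}
For $f$-sequences, parts (i) and (ii) are \cite[Theorem 7.6]{SN}.
\end{note}

\begin{proof}
We have $L(\fa_{\bullet}) = \fa^{\sharp}$, by Lemma \ref{trap} or by definition.
In view of \eqref{sharp}, part (iii) is Proposition \ref{key}.

In (i), let $S$ be the set of powers of $u$. In both (i) and (ii), the set $S$
then has an element $u$ that lies in every member of $X$ meeting $S$; in (ii),
take a finite product. Let $r/1 \in (\fa S^{-1}R)^*$. By Lemma \ref{mult}, there
are $d \in R^{\circ}$ and $s_n \in S$ with $s_ndr^{p^n} \in \fa_n$ for
$n \gg 0$. Let $\fq$ be a term of a minimal decomposition of $\fa_n$ exhibiting
$h$-linear growth. If $\sqrt{\fq}$ misses $S$, then $dr^{p^n} \in \fq$;
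otherwise $u^{hp^n} \in \fq$. Therefore $d(u^hr)^{p^n} \in \fa_n$ for $n \gg 0$,
that is, $\psi_0(u^hr) \in L(\fa_{\bullet}) = \fa^{\sharp}$. So
$u^hr \in \fa^*$ and $r/1 \in \fa^*S^{-1}R$. The other inclusion is in Lemma
\ref{mult}.
\end{proof}

We can now deduce the theorem of Sharp and Nossem.

\begin{thm}
\label{main}
{\rm (\cite[Theorem 7.15]{SN})} Let $\fa$ be a proper ideal of $R$, and let
$\fa_{\bullet}$ be an $f$-sequence trapped over $\fa$ whose corresponding ideal
of $R^{\infty}$ has a primary decomposition. Then
\begin{enumerate}
\item $\fa_{\bullet}$ has linear growth of primary decompositions;
\item $\bigcup_n \ass \fa_n$ is finite.
\end{enumerate}
If $R$ has a weak test element, then also
\begin{enumerate}
\setcounter{enumi}{2}
\item $\fa^*S^{-1}R = (\fa S^{-1}R)^*$ for each multiplicatively closed
$S \subseteq R$;
\item the $f$-sequence $((\fa^{[p^n]})^*)_{n \in \nn}$ corresponds to an ideal of
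$R^{\infty}$ with a primary decomposition, and has linear growth of primary
decompositions;
\item $\bigcup_n \ass (\fa^{[p^n]})^*$ is contained in $\bigcup_n \ass \fa_n$,
and hence is finite.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{contr} gives (i) and (ii), and Theorem \ref{gen} then gives the rest.
\end{proof}

The rest of this section consists of complements to the theorem.

\begin{rmk}
\label{conv}
The case $W = \{1\}$ of Proposition \ref{key} has two uses.
\begin{enumerate}
\item If $\fa_{\bullet}$ is an $f$-sequence, then $L_{\{1\}}(\fa_{\bullet})$ is
the corresponding ideal. So this ideal has a primary decomposition {\em if and
only if\/} $\fa_{\bullet}$ has linear growth and $\bigcup_n \ass \fa_n$ is
finite.
\item The ideal $L_{\{1\}}((\fa^{[p^n]})_{n \in \nn})$ corresponds to
$((\fa^{[p^n]})^F)_{n \in \nn}$. So, if the Frobenius powers of $\fa$ have
$h$-linear growth and finitely many associated primes in all, the same is true
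of their $F$-closures, and no new associated primes appear (compare
\cite[Theorems 7.5 and 7.14]{SN}).
\end{enumerate}
\end{rmk}

\begin{cor}
\label{expl}
In the situation of Theorem\/ {\rm \ref{gen}}, suppose that
$X = \{\fp_1, \dots, \fp_t\}$. Put $\fb_i = \fa + \fp_i^h$, and write $e_i$ and
$c_i$ for extension and contraction along $R \lra R_{\fp_i}$. Fix $n$, and set
$$
I_i = \big((\fb_i^{[p^n]})^*\big)^{e_ic_i}, \quad
J_i = \big(((\fb_i^{[p^n]})^{e_i})^*\big)^{c_i}, \quad
K_i = \big((\fa_n + \fp_i^{h[p^n]})^F\big)^{e_ic_i}.
$$
These ideals are $\fp_i$-primary and $F$-closed, $J_i$ is tightly closed, and
$$
(\fa^{[p^n]})^* = \bigcap_{i=1}^t I_i = \bigcap_{i=1}^t J_i.
$$
If $\fa_{\bullet}$ is an $f$-sequence, then also $\fa_n = \bigcap_{i=1}^t K_i$.
\end{cor}

\begin{proof}
We use the elementary facts that prime ideals and tight closures are tightly
closed \cite[\S4]{HH90}. Since $\fa \subseteq \fp_i$, each of the three ideals is
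contracted from an ideal lying between $(\fp_i^{h[p^n]})^{e_i}$ and
$\fp_i^{e_i}$, and so is $\fp_i$-primary. The ideal $J_i$ is tightly closed
because $R^{\circ}$ maps into $(R_{\fp_i})^{\circ}$. If $\fc$ is $F$-closed, then
so is $\fc^{e_ic_i}$: the latter equals $(\fc : s)$ for some $s$, and
$r^{p^m} \in (\fc : s)^{[p^m]}$ implies $(sr)^{p^m} \in \fc^{[p^m]}$. This
applies to $I_i$ and $K_i$.

Take $\fq_{i,m}$ as in the proof of Proposition \ref{key}, for the sequence
$\fa_{\bullet}$. It contains $\fb_i^{[p^m]}$ and is contracted from
$R_{\fp_i}$. So Lemma \ref{mult} gives
$$
(\fa^{[p^n]})^* \subseteq I_i \subseteq J_i \subseteq
\psi_n^{-1}(L(\fq_{i,\bullet})).
$$
The ideals on the right have intersection
$\psi_n^{-1}(L(\fa_{\bullet})) = (\fa^{[p^n]})^*$.

Finally, let $\fa_{\bullet}$ be an $f$-sequence. The ideals
$\psi_n^{-1}(L_{\{1\}}(\fq_{i,\bullet}))$ have intersection $\fa_n$. The $i$-th
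of them is $F$-closed (as is any term of an $f$-sequence), is contracted from
$R_{\fp_i}$, and contains $\fa_n + \fp_i^{h[p^n]}$. It therefore contains $K_i$,
and $K_i \supseteq \fa_n$.
\end{proof}

\section{\sc Application to extensions of regular rings}
\label{ap}

We finish with the setting of \cite[Theorem 8.9]{SN}. The freedom to use
sequences other than $f$-sequences is helpful here.

\begin{ntn}
\label{setup}
Assume that $R$ is integral over a regular subring $A$ and is equidimensional,
that is, $\dim R/\fr = \dim R < \infty$ for each minimal prime $\fr$. For such
$\fr$, comparison of dimensions shows that $\fr \cap A$ is a minimal prime of
$A$, so that the domain $A/(\fr \cap A)$ is a direct factor of $A$.

Let $\fb = \fq_1 \cap \dots \cap \fq_t$ be a minimal primary decomposition of a
proper ideal of $A$, with $\sqrt{\fq_i} = \fp_i$, and let $\fa = \fb R$. By
incomparability, a prime of $R$ lying over $\fp_i$ is minimal over $\fq_iR$.
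Hence the set $Y$ of primes of $R$ that lie over some $\fp_i$ is finite.

We define the {\em plus closure\/} $\fc^+$ of an ideal $\fc$ of $R$ as in
\cite[5.3]{SN}: it is the contraction of $\fc B$, where
$B = \prod_{\fr} (R/\fr)^+$ is the product of the absolute integral closures of
the quotients by the minimal primes. We shall use the following known facts.
\begin{enumerate}
\item[(a)] The Frobenius endomorphism of $A$ is flat \cite{Kunz}. Hence
$\fb^{[p^n]} = \bigcap_i \fq_i^{[p^n]}$, with $\fq_i^{[p^n]}$ being
$\fp_i$-primary. It follows that, for each flat $A$-module $G$, we have
$\fb^{[p^n]}G = \bigcap_i \fq_i^{[p^n]}G$, and $A \setminus \fp_i$ consists of
non-zerodivisors on $G/\fq_i^{[p^n]}G$.
\item[(b)] An element lies in $\fc^*$ if and only if its image lies in
$(\fc(R/\fr))^*$ for each minimal prime $\fr$. Also $\fc^+ \subseteq \fc^*$. See
\cite[Theorem 1.3(c) and p.~15]{Hun}.
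\item[(c)] The absolute integral closure of an excellent regular domain of
characteristic $p$ is flat over that domain. This is a theorem of Hochster and
Huneke \cite{HH92}; see \cite[Theorem 9.1]{Hun} for the local case, to which it
reduces. We need it only for the statements that involve plus closure.
\end{enumerate}
\end{ntn}

\begin{lem}
\label{fib}
For $1 \leq i \leq t$ and $n \in \nn$, let $\fc_{i,n} \supseteq \fq_i^{[p^n]}R$
be an ideal of $R$ such that $A \setminus \fp_i$ consists of non-zerodivisors on
$R/\fc_{i,n}$. Then $(\bigcap_i \fc_{i,n})_{n \in \nn}$ has linear growth, and
the associated primes of its terms belong to $Y$.
\end{lem}

\begin{proof}
Choose $h$ so that $\fP^hR_{\fP} \subseteq \fq_iR_{\fP}$ whenever $\fP \in Y$
lies over $\fp_i$. Each $\fP \in \ass \fc_{i,n}$ contains $\fp_i$ and misses
$A \setminus \fp_i$, and so lies over $\fp_i$. It is thus minimal over
$\fc_{i,n}$. The $\fP$-primary component is then the contraction of
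$\fc_{i,n}R_{\fP}$, and this contains $\fP^{h[p^n]}$.
\end{proof}

\begin{thm}
\label{appl}
Use the notation of\/ {\rm \ref{setup}}.
\begin{enumerate}
\item If $R$ has a weak test element, then tight closure of $\fa$ commutes with
every localization, $\fa^{\sharp}$ has a primary decomposition,
$((\fa^{[p^n]})^*)_{n \in \nn}$ has linear growth, and
$\bigcup_n \ass (\fa^{[p^n]})^* \subseteq Y$.
\item If $A$ is excellent, then $((\fa^{[p^n]})^+)_{n \in \nn}$ is an
$f$-sequence with linear growth, the corresponding ideal of $R^{\infty}$ has a
primary decomposition, and $\bigcup_n \ass (\fa^{[p^n]})^+ \subseteq Y$.
\item If both hypotheses hold, then
$\bigcup_n \ass (\fa^{[p^n]})^* \subseteq \bigcup_n \ass (\fa^{[p^n]})^+$.
\end{enumerate}
\end{thm}

\begin{note}
These statements include all six parts of \cite[Theorem 8.9]{SN}, where $A$ is
excellent throughout. The proof of (i) uses the classical colon-capturing
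argument of \cite[\S4]{HH90}.
\end{note}

\begin{proof}
(i) Let $\fc_{i,n}$ consist of the $r \in R$ with $sr \in \fq_i^{[p^n]}R$ for
some $s \in A \setminus \fp_i$, and put $\fa_n = \bigcap_i \fc_{i,n}$. Then
$\fa^{[p^n]} \subseteq \fa_n$. By Lemma \ref{fib} and Theorem \ref{gen}, it
suffices to prove that each $r \in \fa_n$ lies in $(\fa^{[p^n]})^*$.

Fix a minimal prime $\fr$, and use bars for images in $R/\fr$. Choose
$s_i \in A \setminus \fp_i$ with $s_ir \in \fq_i^{[p^n]}R$. These relations
involve finitely many elements, so there is a module-finite
$\overline{A}$-subalgebra $D$ of $\overline{R}$ with $\overline{r} \in D$ and
$s_i\overline{r} \in \fq_i^{[p^n]}D$ for all $i$. Choose a free
$\overline{A}$-submodule $G$ of $D$ and $0 \neq d \in \overline{A}$ with
$dD \subseteq G$. For every $m$, the element $d\overline{r}^{p^m}$ lies in $G$,
and
$$
s_i^{p^m}d\overline{r}^{p^m} \in \fq_i^{[p^{n+m}]}G \quad \mbox{for all } i.
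$$
Since $G$ is flat over $A$, fact (a) gives
$d\overline{r}^{p^m} \in \fb^{[p^{n+m}]}G \subseteq
\fa^{[p^{n+m}]}\overline{R}$. Now apply (b).

(ii) Each factor $(R/\fr)^+$ of $B$ is an absolute integral closure of
$A/(\fr \cap A)$, so $B$ is flat over $A$ by (c). This time let $\fc_{i,n}$ be
the contraction of $\fq_i^{[p^n]}B$ to $R$. By (a), Lemma \ref{fib} applies, and
$\bigcap_i \fc_{i,n} = (\fa^{[p^n]})^+$. These ideals form an $f$-sequence,
because the Frobenius endomorphism of $B$ is an automorphism that maps
$\fa^{[p^n]}B$ onto $\fa^{[p^{n+1}]}B$. Remark \ref{conv}(i) supplies the primary
decomposition in $R^{\infty}$.

(iii) By (b), the $f$-sequence in (ii) is trapped over $\fa$. Apply Theorem
\ref{main}(v).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Aschenbrenner and H. Schoutens, \emph{Lefschetz extensions,
tight closure and big Cohen--Macaulay algebras}, Israel J. Math. \textbf{161}
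(2007), 221--310.

\bibitem{BM} H. Brenner and P. Monsky, \emph{Tight closure does not commute with
localization}, Ann. of Math. (2) \textbf{171} (2010), 571--588.

\bibitem{Bro} A. Brosowsky, \emph{Cartier algebras through the lens of
$p$-families}, arXiv:2605.22987.

\bibitem{Dinh} T. T. Dinh, \emph{Growth of primary decompositions of Frobenius
powers of ideals}, arXiv:0901.2394.

\bibitem{Gre} M. J. Greenberg, \emph{Perfect closures of rings and schemes},
Proc. Amer. Math. Soc. \textbf{16} (1965), 313--317.

\bibitem{HH90} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory,
and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990),
31--116.

\bibitem{HH92} M. Hochster and C. Huneke, \emph{Infinite integral extensions and
big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem{Hun} C. Huneke, \emph{Tight closure and its applications}, CBMS
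Regional Conference Series in Mathematics 88, Amer. Math. Soc., Providence, 1996.

\bibitem{Jor} D. A. Jordan, \emph{Bijective extensions of injective ring
endomorphisms}, J. London Math. Soc. (2) \textbf{25} (1982), 435--448.

\bibitem{Kat} M. Katzman, \emph{Finiteness of
$\bigcup_e \operatorname{Ass} F^e(M)$ and its connections to tight closure},
Illinois J. Math. \textbf{40} (1996), 330--337.

\bibitem{Kunz} E. Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{SN} R. Y. Sharp and N. Nossem, \emph{Ideals in a perfect closure, linear
growth of primary decompositions, and tight closure}, Trans. Amer. Math. Soc.
\textbf{356} (2004), 3687--3720; arXiv:math/0305137.

\bibitem{SS} K. E. Smith and I. Swanson, \emph{Linear bounds on growth of
associated primes for monomial ideals}, Comm. Algebra \textbf{25} (1997),
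3071--3079.

\bibitem{Whe} G. Whelan, \emph{Generalized depth and associated primes in the
perfect closure $R^{\infty}$}, arXiv:1810.06028.

\end{thebibliography}

\end{document}
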